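\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\Large\bf Staffing many-server systems with general retrial times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Staffing rules for loss systems with retrials are usually derived from Cohen's equation, which treats the retrials as a Poisson process. We analyze the actual system, with an arbitrary retrial time distribution. It is stable at every subcritical load, and Cohen's equation never overestimates its retrial rate. We find its steady-state limit in the QED regime, and hence the correct square-root staffing rule. For slow retrials, Cohen's equation is asymptotically exact if and only if the retrial time does not concentrate on the scale of a service time. For constant retrial times the equation fails by an unbounded factor. With $s$ servers and load $s-\gamma\sqrt s$, the retrial rate is then of order $\sqrt s\,\gamma^{-1}\log^{3/2}(1/\gamma)$ as $\gamma\downarrow0$, uniformly in $s$. In particular, the $M/M/1$ queue with constant retrial times violates the $1/(1-\rho)$ law of heavy traffic.

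\medskip
\noindent{\bf Keywords}: retrial queues, QED regime, Cohen's equation, square-root staffing, heavy traffic, up-right matching

\medskip
\noindent{\bf AMS Subject Classification}: 60K25, 90B22, 60G55.
\end{abstract}

\section{Introduction}\label{s:intro}

A customer who is refused service usually tries again, so the load on a service system depends on the staffing level itself. This feedback is hard to analyze. Even with exponential retrial times, the stationary distribution is explicit only for very few servers \cite{FT,PD}. The standard remedy is due to Cohen \cite{Cohen}. One assumes that \emph{retrials see time averages} (RTA), so that they act as an independent Poisson stream, and finds their rate from a fixed-point equation. Cohen justified this for exponential retrial times whose mean tends to infinity.

Avram, Janssen and van Leeuwaarden \cite{AJL} analyzed Cohen's equation in the Quality-and-Efficiency-Driven (QED) regime of \cite{HW}, where $s$ servers carry a load $\lambda=s-\gamma\sqrt s$. Janssen and van Leeuwaarden \cite{JL} added admission control and derived staffing rules. Both papers work under the RTA assumption. In practice a redial comes after a finite time, and it is often triggered by a timer. This paper removes the RTA assumption for the loss system and allows any retrial time distribution $G$.\\

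\noindent{\bf Square-root staffing without the RTA assumption.}
We show that the true retrial rate is $a_G(\gamma)\sqrt s+o(\sqrt s)$. The constant $a_G(\gamma)$ comes from a fixed-point equation for a stationary \emph{process}, and Cohen's equation is what remains when one term of this equation is replaced by its mean. Square-root staffing therefore holds for every $G$, but with a constant that depends on $G$. The RTA rule of \cite{JL} can err only on the side of too little capacity.\\

\noindent{\bf The influence of the retrial distribution.}
It is tempting to believe that retrials become Poisson as soon as they are slow. We show that this is false, and determine exactly when it is true. A constant delay returns each burst of rejections intact, however long the delay is. In heavy traffic this multiplies the retrial rate by a factor of order $\log^{3/2}(1/\gamma)$. The exponent is twice the exponent $3/4$ in the matching theorems of Shor \cite{Shor} and Leighton and Shor \cite{LS}.\\

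\noindent{\bf Earlier work.}
For exponential retrial times, Greenberg and Wolff \cite{GW} showed that the RTA approximation is optimistic. For other distributions there are stability results under additional assumptions \cite{LK,Ker,PD}, approximations for phase-type distributions \cite{SM}, and exact results for a single-server model with constant service and retrial times \cite{Fiems}. Liang and Kulkarni \cite{LK} showed that a subcritical load does not ensure stability in general retrial queues. We know of no earlier steady-state QED limit for non-exponential retrial times, and of no earlier logarithmic correction for a retrial queue. Treating time as the second dimension of a matching problem is an idea from \cite{Shor}, used also in \cite{Kan}.\\

\noindent{\bf Overview of the paper.}
The contributions are as follows.
\begin{itemize}
\item[(i)] For all $s$, $\lambda<s$ and $G$, the system is stable and Cohen's equation gives a lower bound on the retrial rate (Theorem~\ref{t:stab}).
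\item[(ii)] We obtain the steady-state QED limit, uniformly in $G$, and solve the staffing problem (Theorem~\ref{t:qed} and Corollary~\ref{c:staff}).
\item[(iii)] We characterize the slow retrials for which the RTA approximation is asymptotically exact (Theorem~\ref{t:rta}).
\item[(iv)] We find the heavy-traffic order of the retrial rate for constant retrial times, uniformly in $s$, and show that it is the worst possible order in the QED limit (Theorem~\ref{t:log}).
\end{itemize}
We do not treat admission control or non-exponential service times. Sections~\ref{s:model}--\ref{s:const} state the results and Sections~\ref{s:p1}--\ref{s:p5} prove them. Supporting lemmas are proved in the appendices.

\section{Model description}\label{s:model}

There are $s$ servers and no waiting room. New customers arrive as a Poisson process of rate $\lambda<s$, and service times are exponential with mean one. An attempt that finds all servers busy is rejected. The customer then makes a new attempt after an independent time with distribution $G$ on $(0,\infty)$, and continues until admitted. No moment or smoothness condition is imposed on $G$. We write
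\[
\Delta=s-\lambda=\gamma\sqrt s ,
\]
and let $C(t)$ and $X(t)=s-C(t)$ be the numbers of busy and idle servers.

Let $\Omega=\Omega_G(s,\lambda)$ be the stationary rate of rejections, which is also the rate of retrials. The fraction of attempts that is rejected is
\[
\bar B_G(s,\lambda)=\Omega/(\lambda+\Omega).
\]
The mean time until admission is $\Omega/\lambda$ times the mean of $G$.

The RTA approximation replaces $\Omega$ by the unique solution $\Omega_*=\Omega_*(s,\lambda)$ of Cohen's equation
\begin{equation}\label{cohen}
\Omega_*=(\lambda+\Omega_*)B(s,\lambda+\Omega_*),\qquad B(s,b)=\frac{b^s/s!}{\sum_{i=0}^sb^i/i!}.
\end{equation}
Put $g=\varphi/\Phi$, with $\varphi$ and $\Phi$ the standard normal density and distribution function, and let $a_*(\gamma)$ be the unique solution of $a=g(\gamma-a)$. It is known \cite{AJL,JL} that
\begin{equation}\label{known}
\Omega_*<\frac{\sqrt s}{\gamma},\qquad \lim_{s\to\infty}\frac{\Omega_*}{\sqrt s}=a_*(\gamma),\qquad \lim_{\gamma\downarrow0}\gamma a_*(\gamma)=1 .
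\end{equation}

\begin{thm}[Stability and Cohen's bound]\label{t:stab}
For all $s\ge1$, $\lambda\in(0,s)$ and $G$, the busy-server and rejection processes of the initially empty system converge in distribution to a stationary regime, and
\[
\Omega_*(s,\lambda)\le\Omega_G(s,\lambda)<\infty .
\]
\end{thm}

All steady-state quantities below refer to this regime.

\section{QED limits}\label{s:qed}

Let $\xi$ be the stationary Ornstein--Uhlenbeck process with mean zero and covariance $e^{-|t|}$. For a function $x$ on $\R$, put
\[
\Gamma x(t)=\sup_{u\le t}e^{u-t}x(u),\qquad (G*x)(t)=\int x(t-u)\,G(du).
\]
Define $Y_0=0$ and $Y_k=\Gamma(\xi-\gamma+G*Y_{k-1})$. These stationary processes increase to the smallest nonnegative solution $Y_\infty$ of
\begin{equation}\label{fp}
Y_\infty=\Gamma(\xi-\gamma+G*Y_\infty),
\end{equation}
and we set $a_G(\gamma)=\E Y_\infty(0)$.

To compare this with Cohen's equation, let $x\in\R$. Then $\Gamma(\xi-x)-(\xi-x)$ is a stationary Ornstein--Uhlenbeck process reflected at zero. Its law is $N(x,1)$ conditioned to be positive, which has mean $x+g(x)$. Hence
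\begin{equation}\label{mills}
\E\,\Gamma(\xi-x)(0)=g(x).
\end{equation}
Replacing $G*Y_\infty$ in \eqref{fp} by its mean thus gives $a=g(\gamma-a)$. When $G$ is exponential with mean one, \eqref{fp} describes the join-the-shortest-queue diffusion of \cite{EG,Brav}. For general $G$ it is an equation with delay.

Very quick retrials inflate $\Omega$, so uniform statements need some control of $G$ near zero. For $q<1$ let
\[
\cG_q=\Big\{G:\int e^{-u}G(du)\le q\Big\}.
\]
Every $G$ lies in some $\cG_q$.

\begin{thm}[QED limit]\label{t:qed}
Let $q<1$, $0<\gamma_0<\gamma_1$ and $\lambda=s-\gamma\sqrt s$. Uniformly in $G\in\cG_q$ and $\gamma\in[\gamma_0,\gamma_1]$,
\[
\frac{\Omega_G(s,\lambda)}{\sqrt s}-a_G(\gamma)\to0,\qquad \sqrt s\,\bar B_G(s,\lambda)-a_G(\gamma)\to0,\qquad s\to\infty .
\]
On $(0,\infty)$ the function $a_G$ is finite and convex, decreases strictly from $\infty$ to $0$, and satisfies $a_G\ge a_*$.
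\end{thm}

\section{Dimensioning problems}\label{s:dim}

Given $s$ and $\eps>0$, we seek the largest load that meets a rejection target:
\[
\lambda_{\rm opt}=\sup\{\lambda<s:\ \sqrt s\,\bar B_G(s,\lambda)\le\eps\}.
\]
The conventional RTA rule of \cite{JL} prescribes $\lambda=s-\gamma_*\sqrt s$ with $\gamma_*=\eps+g^{-1}(\eps)$, which solves $a_*(\gamma_*)=\eps$.

\begin{cor}[Square-root staffing]\label{c:staff}
For every $G$ and $\eps>0$,
\[
\lambda_{\rm opt}=s-\gamma_G\sqrt s+o(\sqrt s),
\]
where $\gamma_G$ is the unique solution of $a_G(\gamma_G)=\eps$. Moreover, $\gamma_G\ge\gamma_*$.
\end{cor}

We next ask when the RTA approximation is right. Define the concentration of $G$ as
\[
Q(G)=\sup_tG([t,t+1]).
\]
Call a sequence $(G_s)$ \emph{slow} if $G_s([0,t])\to0$ for every $t$.

\begin{thm}[Validity of the RTA approximation]\label{t:rta}
Fix $\gamma>0$ and let $\lambda=s-\gamma\sqrt s$. If $Q(G_s)\to0$, then $\Omega_{G_s}(s,\lambda)/\Omega_*(s,\lambda)\to1$. If $(G_s)$ is slow, the converse holds too.
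\end{thm}

For example, let the retrial time be $T_sU$, where $U>0$ has a fixed distribution and $T_s\to\infty$ at any speed. Then $Q(G_s)$ tends to the mass of the largest atom of $U$. So Cohen's equation is asymptotically exact if and only if $U$ has no atoms.

\section{Constant retrial times}\label{s:const}

We now quantify how wrong Cohen's equation can be. Write $\delta_T$ for the point mass at $T$, and
\[
\ell(\gamma)=\gamma^{-1}\log^{3/2}(1/\gamma).
\]

\begin{thm}[Logarithmic heavy-traffic law]\label{t:log}
{\rm(i)} There are absolute constants $c,K,\bar\gamma>0$ such that, for all $s\ge1$, $T\ge1$ and $0<\gamma\le\bar\gamma$,
\[
c\sqrt s\,\ell(\gamma)\le\Omega_{\delta_T}(s,s-\gamma\sqrt s)\le K\sqrt s\,\ell(\gamma).
\]
{\rm(ii)} For each $q<1$ there is $K_q<\infty$ such that $a_G(\gamma)\le K_q\ell(\gamma)$ for all $G\in\cG_q$ and $0<\gamma\le\frac12$.
\end{thm}

By \eqref{known}, part (i) gives $\Omega_{\delta_T}/\Omega_*\ge c\log^{3/2}(1/\gamma)$, however large $T$ is. Part (ii) says that in the QED limit no $G\in\cG_q$ is worse than a constant delay by more than a constant factor.

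Part (i) includes the single-server queue, where $\gamma=1-\rho$ with $\rho=\lambda$. Its mean waiting time is of order
\[
\frac{T}{1-\rho}\,\log^{3/2}\frac1{1-\rho},\qquad\rho\uparrow1 .
\]
With exponential retrial times of the same mean, the mean waiting time is $(1+T)\rho/(1-\rho)$; see \cite{FT}.

\section{Proof of Theorem \ref{t:stab}}\label{s:p1}

Throughout, $K$ and $c$ denote positive constants that may change from line to line. We let $U_1,U_2,\dots$ be i.i.d.\ with law $G$ and independent of the system, and put $S_0=0$ and $S_n=U_1+\dots+U_n$.

\subsection{Construction and stability}

We build the system from two independent Poisson processes.
\begin{itemize}
\item \emph{Customers} arrive on $\R$ at rate $\lambda$. Each carries an i.i.d.\ sequence of delays with law $G$, which fixes the epochs of all his potential attempts.
\item \emph{Ticks} $(t,i)\in\R\times\{1,\dots,s\}$ occur at rate one for each $i$. At a tick $(t,i)$, $C$ decreases by one if $C(t-)\ge i$.
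\end{itemize}
Almost surely all these epochs are distinct. Let $C^H$ be the right-continuous process that starts empty at time $-H$ and ignores earlier customers, and let $L^H$ be the counting measure of its rejections.

The maps $n\mapsto\min(n+1,s)$ and $n\mapsto n-\one\{n\ge i\}$ are nondecreasing. Induction over successive epochs therefore gives the following property.

\smallskip
\noindent{\bf(M)} \emph{Adding customers or deleting ticks never decreases $C^H(t)$, and every attempt that was rejected is still made and rejected.}
\smallskip

In particular, $C^H$ and $L^H$ increase with $H$, to stationary limits $C$ and $L$. The main estimate, proved in Appendix~\ref{a:A}, says that the system is unlikely to be full at many epochs along a path of retrials.

\begin{lem}\label{l:path}
Let $\gamma\ge\gamma_0>0$ and $G\in\cG_q$. There are $K$ and $c$, depending only on $\gamma_0$ and $q$, such that for all $H<\infty$, $r\in\R$ and $n,V\ge1$,
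\[
\PP\big(\exists\,0\le v_1\le\dots\le v_n\le V:\ C^H(r-S_{i-1}-v_i)=s\text{ for all }i\le n\big)\le KnVe^{-cn/V}.
\]
\end{lem}

A customer has no influence on $C^H$ until he is admitted. The Mecke formula \cite{LP}, with the order of his delays reversed, thus gives
\[
\E L^H(t-1,t]=\lambda\int_{t-1}^t\sum_{j\ge0}\PP\big(C^H(r-S_i)=s,\ 0\le i\le j\big)\,dr .
\]
By Lemma~\ref{l:path} this is bounded in $H$. So $L$ has a finite intensity $\Omega$, and so does the retrial measure $R$, whose intensity is the same.

Both measures are then locally finite. On any bounded interval, $(C^H,L^H)$ therefore coincides with $(C,L)$ for all large $H$. It follows that the limit obeys the dynamics of the model, that the initially empty system converges to it, and that Lemma~\ref{l:path} holds for $C$. Flow balance gives $\E C(0)=\lambda$, so $\E X(0)=\Delta$.

\subsection{The lower bound}

Let $\pi_i=\PP(C(0)=i)$, and let $r_i$ be the rate of retrials that find $i$ busy servers. Then
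\begin{equation}\label{bal}
\sum_{i=0}^sr_i=\Omega=\lambda\pi_s+r_s,\qquad i\pi_i=\lambda\pi_{i-1}+r_{i-1}\quad(1\le i\le s).
\end{equation}
By the Mecke formula again,
\[
r_i=\lambda\sum_{j\ge1}\PP\big(C(-S_1)=\dots=C(-S_j)=s,\ C(0)=i\big).
\]
By (M), each $C(t)$ is increasing in the customers and decreasing in the ticks. Any two bounded functionals with these monotonicity properties are positively correlated, by the Harris--FKG inequality for Poisson processes \cite[Chapter 20]{LP}. Applying this conditionally on $(S_j)$ gives
\begin{equation}\label{fkg}
\sum_ir_ih_i\ge\Omega\sum_i\pi_ih_i\qquad\text{for every nondecreasing }h.
\end{equation}

Take $b=\lambda+\Omega$ and $h_i=B(s,b)/B(i,b)$. This sequence is increasing and $h_s=1$. The Erlang recursion reads $bh_i-ih_{i-1}=bB(s,b)$ for $0\le i\le s$. Summing against $\pi_i$ and using \eqref{bal} and \eqref{fkg},
\[
bB(s,b)=b\sum_{i\le s}\pi_ih_i-\sum_{i<s}(\lambda\pi_i+r_i)h_i=\Omega+\Omega\sum_{i\le s}\pi_ih_i-\sum_{i\le s}r_ih_i\le\Omega .
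\]
Thus $b(1-B(s,b))\ge\lambda$. The carried traffic $b(1-B(s,b))$ is strictly increasing in $b$, and equals $\lambda$ at $b=\lambda+\Omega_*$. Hence $\Omega\ge\Omega_*$.\qed

\section{Proof of Theorem \ref{t:qed} and Corollary \ref{c:staff}}\label{s:p2}

Let $\kappa(t)=e^{-t}\one\{t\ge0\}$. For a process $x$, put
\[
[x]_p=\sup_a\Big\|\sup_{t\in[a,a+1]}|x(t)|\Big\|_{L^p}.
\]
Splitting the past into unit intervals and using Minkowski's inequality, we get for processes $x,x'$, signed random measures $M$ and $p\ge1$,
\begin{equation}\label{norms}
\begin{gathered}
{}[\Gamma x-\Gamma x']_p\le K[x-x']_p,\qquad [G*x]_p\le[x]_p,\\
[\kappa*M]_p\le K\sup_a\Big\|\sup_{t\in[a,a+1]}|M(a,t]|\Big\|_{L^p}.
\end{gathered}
\end{equation}
The last bound also uses an integration by parts.

\subsection{An exact form of Cohen's equation}

Let $A$ and $D$ count new arrivals and ticks, and put $\tilde A=A-\lambda\,dt$ and $\tilde D=D-s\,dt$. Let $M_D$ be the departure measure minus $C(t)\,dt$, and let $M_R=R-G*L$. Define
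\[
Y=\kappa*L,\qquad \eta=\kappa*(\tilde A-M_D+M_R)-\Delta .
\]
Then $\E Y(0)=\Omega$. Since $e^tY(t)$ is nondecreasing, $[Y]_1\le e\,\Omega$.

Solving $dC+C\,dt=A+R-L-M_D$ gives
\begin{equation}\label{ident}
Y=X+\eta+G*Y .
\end{equation}
Now $X\ge0$, and $X=0$ at every rejection. Also, $e^tY(t)$ is constant between rejections. Hence, for every $s$,
\begin{equation}\label{exact}
Y=\Gamma(\eta+G*Y),
\end{equation}
and the supremum at time $t$ is attained at the last rejection epoch up to $t$.

\begin{lem}\label{l:noise}
For every $a$, $\ \E\sup_{t\in[a,a+1]}|M_R(a,t]|^2\le36\,\Omega$.
\end{lem}

The proof is in Appendix~\ref{a:A}. The martingales $\tilde A$ and $M_D$ have variance rate at most $s$. Doob's inequality and \eqref{norms} thus give
\begin{equation}\label{etab}
[\eta^+]_2\le[\eta+\Delta]_2\le K(\sqrt s+\sqrt\Omega).
\end{equation}

\subsection{Truncating the feedback}

In the rest of this section, constants may depend on $q$ and $\gamma_0$. Put $Y^{[0]}=0$ and $Y^{[k]}=\Gamma(\eta+G*Y^{[k-1]})$. By \eqref{exact} and induction, $Y^{[k]}\le Y$.

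Let $\tau_1$ be the last rejection epoch up to $0$, and $\tau_{n+1}$ the last one up to $\tau_n-U_n$. Write $\tau_n=-S_{n-1}-v_n$. Then $0\le v_1\le v_2\le\cdots$ and $C(\tau_n)=s$, so Lemma~\ref{l:path} gives
\[
\PP(v_n\le V)\le KnVe^{-cn/V},\qquad V\ge1 .
\]
Let $\E_U$ denote expectation over $(U_n)$ only. Iterating \eqref{exact} along the epochs $\tau_n$, and using the same epochs in the suprema that define $Y^{[k]}$, we find
\begin{align}
Y(0)&=\E_U\Big[\sum_{n\le k}e^{-v_n}\eta(\tau_n)+e^{-v_k}Y(\tau_k-U_k)\Big],\label{iter}\\
Y^{[k]}(0)&\ge\E_U\sum_{n\le k}e^{-v_n}\eta(\tau_n).\notag
\end{align}

On the event $V-1\le v_n\le V$, the epoch $\tau_n$ lies in a unit interval that depends only on $V$ and $(U_i)$. By the Cauchy--Schwarz inequality,
\[
\sum_{n>k}\E\,e^{-v_n}\eta(\tau_n)^+\le\epsilon_k[\eta^+]_2,\qquad \epsilon_k=\sum_{n>k}\sum_{V=1}^\infty e^{1-V}\big(KnVe^{-cn/V}\big)^{1/2}.
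\]
Since $V/2+cn/(2V)\ge\sqrt{cn}$, we have $\epsilon_0<\infty$ and $\epsilon_k\to0$. The same estimate with $|\eta|$ shows that $\sum_ne^{-v_n}\eta(\tau_n)$ converges absolutely in $L^1$.

The last term in \eqref{iter} is at most $\sum_Ve^{1-V}\one\{v_k\le V\}Y_{k,V}$. Here $Y_{k,V}$ is the supremum of $Y$ over a unit interval placed independently of $Y$, so it has a fixed integrable law. This term therefore tends to zero in $L^1$. We conclude that
\begin{equation}\label{series}
Y(0)=\E_U\sum_{n\ge1}e^{-v_n}\eta(\tau_n),\qquad 0\le\Omega-\E Y^{[k]}(0)\le K\epsilon_k(\sqrt s+\sqrt\Omega).
\end{equation}
Taking $k=0$ gives $\Omega\le K\sqrt s$. Consequently, for all $s$, $\gamma\ge\gamma_0$ and $G\in\cG_q$,
\begin{equation}\label{trunc}
0\le\Omega-\E Y^{[k]}(0)\le K\epsilon_k\sqrt s .
\end{equation}

\subsection{Passing to the limit}

The martingale $\tilde D-M_D$ is the compensated count of ticks that cause no departure. Its variance rate is $\E X(0)=\Delta$. With Lemma~\ref{l:noise} this gives
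\[
\big[\eta+\Delta-\kappa*(\tilde A-\tilde D)\big]_2\le K(\sqrt\Delta+\sqrt\Omega)=O(s^{1/4}).
\]
The L\'evy process $(\tilde A-\tilde D)/\sqrt s$ does not depend on $G$, and it converges to $\sqrt2$ times a Brownian motion $W$. Couple the increments of the two processes independently on each interval $[j,j+1]$, so that their expected uniform distance there tends to zero. With $\xi=\sqrt2\,\kappa*dW$, \eqref{norms} gives
\begin{equation}\label{couple}
\big[\eta/\sqrt s-(\xi-\gamma)\big]_1\to0,
\end{equation}
uniformly in $G\in\cG_q$ and $\gamma\in[\gamma_0,\gamma_1]$.

By \eqref{norms} and induction, $[Y^{[k]}/\sqrt s-Y_k]_1\to0$ for each $k$, with the same uniformity. So \eqref{trunc} yields
\[
-o(1)\le\Omega/\sqrt s-\E Y_k(0)\le K\epsilon_k+o(1).
\]
Comparing two values of $k$, letting $s\to\infty$, and then sending the larger value to infinity, we get
\begin{equation}\label{trunc2}
0\le a_G(\gamma)-\E Y_k(0)\le K\epsilon_k .
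\end{equation}
Together, these two bounds prove that $a_G(\gamma)$ is finite and that $\Omega/\sqrt s-a_G(\gamma)\to0$ uniformly. The limit for $\bar B_G$ follows because $(\lambda+\Omega)/s\to1$.

Theorem~\ref{t:stab} and \eqref{known} give $a_G\ge a_*>0$, and hence $a_G(0+)=\infty$. Each $Y_k(t)$ is convex and nonincreasing in $\gamma$, so $a_G$ is too. Let $Y^1_\infty$ be the solution of \eqref{fp} for $\gamma=1$. For $\gamma\ge1$ we have $Y_\infty(0)\le\Gamma(\xi-\gamma+G*Y_\infty^1)(0)$. The right side is at most $Y^1_\infty(0)$ and decreases to zero as $\gamma\to\infty$. Thus $a_G(\infty)=0$. A positive convex function that tends to zero is strictly decreasing. This proves Theorem~\ref{t:qed}.

For Corollary~\ref{c:staff}, take $0<\gamma'<\gamma_G<\gamma''$ and $s$ large. By Theorem~\ref{t:qed}, the load $s-\gamma''\sqrt s$ meets the target. No load $\lambda\ge s-\gamma'\sqrt s$ meets it, since $\bar B_G\ge\Omega/(s+\Omega)$ and $\Omega$ is nondecreasing in $\lambda$ by (M). Finally, $a_G\ge a_*$ implies $\gamma_G\ge\gamma_*$.\qed

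\section{Proof of Theorem \ref{t:rta}}\label{s:p4}

Under either hypothesis, $G_s\in\cG_{3/4}$ for large $s$. By Theorem~\ref{t:qed} and \eqref{known}, the ratio in Theorem~\ref{t:rta} tends to one if and only if $a_s:=a_{G_s}(\gamma)\to a_*:=a_*(\gamma)$.

\subsection{Sufficiency}

Let $b_0=0$ and $b_k=g(\gamma-b_{k-1})$, so that $b_k\uparrow a_*$. Put $Y_0^\circ=0$ and $Y_k^\circ=\Gamma(\xi-\gamma+b_{k-1})$. This is a continuous stationary process with $[Y_k^\circ]_2<\infty$ and mean $b_k$, by \eqref{mills}. Its covariance function $\varrho_k$ vanishes at infinity, because $\xi$ is mixing.

If $U,U'$ are independent with law $G_s$, then $\PP(|U-U'|\le t)\le(2t+1)Q(G_s)\to0$ for every $t$. Hence
\[
\operatorname{Var}(G_s*Y_k^\circ)(0)=\E\varrho_k(U-U')\to0 .
\]
The expected modulus of continuity of $G_s*Y_k^\circ$ on a unit interval is at most that of $Y_k^\circ$. So $[G_s*Y_k^\circ-b_k]_1\to0$. By \eqref{norms},
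\[
[Y_k-Y_k^\circ]_1\le K[Y_{k-1}-Y^\circ_{k-1}]_1+K[G_s*Y^\circ_{k-1}-b_{k-1}]_1 ,
\]
and induction gives $\E Y_k(0)\to b_k$ for each $k$. Now \eqref{trunc2} gives $a_s\to a_*$.

\subsection{Necessity}

Let $(G_s)$ be slow. Suppose that, along a subsequence, $a_s\to a_*$ while $G_s([t_s,t_s+1])\ge\vartheta>0$ for some $t_s$. Put $Z=G_s*Y_\infty$. Since $e^tY_\infty(t)$ is nondecreasing, $[Z]_1\le[Y_\infty]_1\le e\,a_s$ is bounded.

\emph{Step 1: $Z(0)$ is not concentrated.} Let $F=\{\xi(-t_s-1)\ge\gamma+e(a_s+1)\}$. On $F$ we have $Y_\infty(-u)\ge a_s+1$ for $u\in[t_s,t_s+1]$. For all other $u$ we have $\operatorname{Cov}(Y_\infty(-u),\one_F)\ge0$, because both variables are increasing in $\xi$ and positively correlated Gaussian variables are associated \cite{Pitt}. Integrating over $G_s(du)$,
\[
\E(Z(0)-a_s)^+\ge\E[(Z(0)-a_s)\one_F]\ge\vartheta\,\PP(F)\ge c_1>0 .
\]

\emph{Step 2: decoupling.} Choose $n_s\to\infty$ with $G_s([0,n_s])\to0$. Put
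\[
Z'=\int_{(n_s,\infty)}Y_\infty(\cdot-u)\,G_s(du),\qquad a_s'=\E Z'(0).
\]
Then $[Z-Z']_1\to0$ and $a_s'\to a_*$. Let $\xi'$ equal an independent copy of $\xi$ up to time $-n_s$, and afterwards be driven by the same Brownian motion as $\xi$. Then $\E\sup_{u\le0}e^u|\xi(u)-\xi'(u)|\to0$.

On $(-\infty,0]$, the processes $x=\xi'-\gamma+a_s'$ and $y=Z'-a_s'$ are independent, and $y$ is centered. By \eqref{fp} and Step 1,
\[
a_s=\E\,\Gamma(x+y)(0)+o(1),\qquad \E y(0)^+\ge c_1-o(1).
\]

\emph{Step 3: a strict Jensen inequality.} Let $u^*$ be the last maximizer of $e^ux(u)$ over $u\le0$. The maximum is positive. Put
\[
J=\Gamma(x+y)(0)-e^{u^*}(x+y)(u^*)\ge0 .
\]
By independence and \eqref{mills}, $\E\,\Gamma(x+y)(0)=g(\gamma-a_s')+\E J$.

Let $\delta=c_1/8$. Fix $b$ so large that $\hat y=\sup_{u\le-b}e^uy(u)^+$ has mean at most $\delta$ for all large $s$. Consider the event
\[
F'=\{x(0)\ge-\delta,\ \ x\le0\text{ on }[-b,0],\ \ \Gamma x(0)\le\delta\}.
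\]
For large $s$ it contains the event that $\xi'-\gamma+a_*$ lies in $[-3\delta/4,-\delta/4]$ on $[-b,0]$ and below $\delta e^{|u|}/2$ for $u\le-b$. That event has a fixed positive probability, so $\PP(F')\ge c_2>0$.

On $F'$ we have $u^*<-b$. Using $u=0$ in $\Gamma(x+y)(0)$ then gives $J\ge y(0)-2\delta-\hat y$. Since $F'$ is independent of $y$,
\[
\E J\ge c_2\big(\E y(0)^+-3\delta\big)\ge c_1c_2/2
\]
for large $s$. Letting $s\to\infty$ gives $a_*\ge g(\gamma-a_*)+c_1c_2/2>a_*$, a contradiction.\qed

\section{Proof of Theorem \ref{t:log}}\label{s:p5}

For a constant delay, $M_R=0$, and \eqref{exact} becomes a last-passage problem over monotone staircases. The next two lemmas give the order of its fluctuation part. They adapt Talagrand's proof \cite{Tal} of the Leighton--Shor bound and Shor's construction \cite{Shor} for the lower bound. Both are proved in Appendix~\ref{a:B}.

Given $t_1\ge\dots\ge t_N$, $V\ge1$ and a process $x$, put
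\[
Z_N(V)=\sup\Big\{\sum_{n\le N'}x(t_n-v_n):\ 0\le N'\le N,\ 0\le v_1\le\dots\le v_{N'}\le V\Big\}.
\]

\begin{lem}\label{l:up}
Suppose that $t_m-t_n\ge n-m-1$ for $m<n$, and let $x=\kappa*(\tilde A-M_D)$. With an absolute constant $K$,
\[
\|Z_N(V)\|_{L^4}\le KV\sqrt{sN}\log^{3/4}(2N).
\]
The same bound, with $s=1$, holds for $x=\xi$.
\end{lem}

\begin{lem}\label{l:low}
Let $\tilde A_1,\dots,\tilde A_N$ be independent compensated Poisson processes of rate $\lambda\ge\frac12$ on $[0,1)$. If $N$ exceeds an absolute constant, there are $0\le v_1\le\dots\le v_N<1$, depending only on these processes, such that
\[
\E\sum_{n\le N}\int_{[v_n,1)}e^{-w}\tilde A_n(dw)\ge c\sqrt{\lambda N}\log^{3/4}N ,
\]
with an absolute constant $c>0$.
\end{lem}

\subsection{Upper bound in (i)}

Take $t_n=-(n-1)T$ and $x=\eta+\Delta$, and let $\gamma\le\frac12$. Writing $e^{-v_n}=\int_{v_n}^\infty e^{-V}dV$ in \eqref{series} gives
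\begin{equation}\label{layer}
Y(0)=\int_0^\infty e^{-V}\sum_{n:\,v_n\le V}\eta(\tau_n)\,dV\le\int_0^\infty e^{-V}\sup_{N\ge0}\big(Z_N(V\vee1)-N\Delta\big)\,dV .
\end{equation}
Let $N_0=\lceil\gamma^{-2}\log^{3/2}(1/\gamma)\rceil$ and $N_i=2^iN_0$. By Lemma~\ref{l:up},
\[
\|Z_{N_i}(V)\|_{L^4}\le KV(i+1)2^{i/2}N_0\Delta .
\]
Since $Z_N(V)$ is nonnegative and nondecreasing in $N$, and $(z-a)^+\le z^4/a^3$ for $a>0$,
\[
\E\sup_N\big(Z_N(V)-N\Delta\big)\le\E Z_{N_0}(V)+\sum_{i\ge0}\frac{\E Z_{N_{i+1}}(V)^4}{(N_i\Delta)^3}\le KV^4N_0\Delta .
\]
Inserting this in \eqref{layer} gives $\Omega\le KN_0\Delta\le K\sqrt s\,\ell(\gamma)$.

\subsection{Lower bound in (i)}

Take $\bar\gamma\le\frac12$, so that $\lambda\ge s/2$. By \eqref{exact} and $Y\ge0$, any $0\le v_1\le\dots\le v_N$ satisfy
\[
Y(0)\ge\sum_{n\le N}e^{-v_n}\eta(t_n-v_n).
\]
Let $\tilde A_n$ be $\tilde A$ in the coordinate $w=t_n-t$. Then
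\[
e^{-v_n}(\kappa*\tilde A)(t_n-v_n)=\int_{[v_n,\infty)}e^{-w}\tilde A_n(dw).
\]
Since $T\ge1$, the restrictions of the $\tilde A_n$ to $[0,1)$ are independent. Choose $(v_n)$ as in Lemma~\ref{l:low}.

The integrals over $w\ge1$ do not involve $(v_n)$ and have mean zero. The terms with $M_D$ have mean zero as well, because $(v_n)$ depends only on the customers, and $M_D$ remains a martingale when we condition on all customers. Hence
\[
\Omega\ge c_3\sqrt{sN}\log^{3/4}N-N\gamma\sqrt s .
\]
Take $N=\lfloor\frac14c_3^2\gamma^{-2}\log^{3/2}(1/\gamma)\rfloor$. For $\bar\gamma$ small, $N\ge1/\gamma$, and the second term is at most half the first. This gives $\Omega\ge c\sqrt s\,\ell(\gamma)$.

\subsection{Proof of (ii)}

A supremum of expectations is at most the expectation of the supremum. By induction on $k$,
\[
Y_k(0)\le\E_U\sup_{0\le v_1\le\dots\le v_k}\ \sum_{n\le k}e^{-v_n}\big(\xi(-S_{n-1}-v_n)-\gamma\big).
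\]
So the argument following \eqref{layer} applies with $x=\xi$, $t_n=-S_{n-1}$, $s=1$ and $\Delta=\gamma$, provided the bound of Lemma~\ref{l:up} holds for these random $t_n$, with a constant depending on $q$.

Give index $n$ the color $r$ if $S_{n-1}$ is the $r$th smallest of the points $S_0,S_1,\dots$ in its interval $[i,i+1)$, $i\in\mathbb Z$. Each color class satisfies the spacing condition of Lemma~\ref{l:up}. If $n$ has color $r$, then $r-1$ consecutive delays sum to less than one, which has probability at most $eq^{r-1}$. Hence the number $n_r$ of indices $n\le N$ of color $r$ satisfies $\E n_r^2\le eN^2q^{r-1}$.

Apply Lemma~\ref{l:up} to each class, conditionally on $(U_n)$, and sum over $r$:
\[
\|Z_N(V)\|_{L^4}\le KV\log^{3/4}(2N)\sum_{r\ge1}(\E n_r^2)^{1/4}\le K_qV\sqrt N\log^{3/4}(2N).
\]
Thus $\E Y_k(0)\le K_q\ell(\gamma)$ for every $k$, which proves (ii).\qed

\appendix

\section{Proofs of Lemmas \ref{l:path} and \ref{l:noise}}\label{a:A}

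In this appendix $H$ is finite, and we drop it from the notation. We first show that the occupancy has small upward fluctuations, whatever the retrial distribution. Deriving such bounds from the Clark--Ocone formula is in the spirit of Wu \cite{Wu}.

\begin{lem}\label{l:exp}
Let $0<\eps\le\frac12$ and $\theta=\eps(1-\eps)$. For every bounded Borel set $I\subset\R$,
\[
\E\exp\Big(\theta\int_IC(t)\,dt\Big)\le\exp\Big(\theta\lambda|I|\,\frac{1+\eps}{1-\eps}\Big).
\]
\end{lem}

\begin{proof}
Let $\mathcal N$ be the Poisson process of customers and ticks, with intensity $\nu$. Let $\PP'$ be the law, with intensity $\nu'$, under which the customer rate is multiplied by $1+\eps$ and the tick rate by $1-\eps$.

Under $\PP'$ the departure rate is $(1-\eps)C$. Departures cannot outnumber arrivals, and $\E'C(t)$ is nondecreasing in $t$ by (M). Hence $\E'C(t)\le\lambda(1+\eps)/(1-\eps)$ for all $t$.

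Put $F=\theta\int_IC$ and work on $[-H,t_1]$ with $t_1=\sup I$. There $\PP$ and $\PP'$ are equivalent. The Clark--Ocone formula for Poisson processes \cite{LP2} states that
\[
F-\E'F=\int d(z)\,(\mathcal N-\nu')(dz),
\]
where $d(z)$ is the $\PP'$-conditional expectation of $F(\mathcal N+\delta_z)-F(\mathcal N)$ given the points earlier than $z$.

We claim that $0\le d(z)\le\eps$ for customers and $-\eps\le d(z)\le0$ for ticks. The signs follow from (M). Let $z$ have epoch $t$, and let $C^z$ be the process with $z$ added.
\begin{itemize}
\item Suppose $z$ is a customer. By (M), every customer who is in service or still retrying at $t_1$ is matched by at least as many such customers in the larger system. So the number of departures in $(t,t_1]$ increases by at most one.
\item Suppose $z$ is a tick. For the same reason the number of departures in $[-H,t_1]$ does not decrease. The number in $[-H,t]$ increases by at most one. So the number in $(t,t_1]$ decreases by at most one.
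\end{itemize}
In both cases $C^z-C$ has constant sign and the departure rate is $1-\eps$ times the occupancy. Therefore the conditional mean of $\int_t^{t_1}|C^z-C|$ is at most $1/(1-\eps)$. This proves the claim.

For $0\le d\le\eps$ we have $e^d-1\le(1+\eps)d$, and for $-\eps\le d\le0$ we have $e^d-1\le(1-\eps)d$. Thus $(e^{d(z)}-1)\nu(dz)\le d(z)\nu'(dz)$, and
\[
F-\E'F\le\int d(z)\,\mathcal N(dz)-\int(e^{d(z)}-1)\,\nu(dz).
\]
The exponential of the right side is the terminal value of a $\PP$-martingale with mean one. So $\E e^F\le e^{\E'F}$.
\end{proof}

\begin{lem}\label{l:win}
Let $\gamma\ge\gamma_0>0$. There are $\delta\in(0,\frac12]$ and $c>0$, depending only on $\gamma_0$, such that for all $a_1,\dots,a_k$ at mutual distance at least one,
\[
\PP\big(X\text{ vanishes somewhere in each }[a_i,a_i+\delta]\big)\le2e^{-ck}.
\]
\end{lem}

\begin{proof}
Put
\[
\Theta_i=\sup_{a_i\le r\le t\le a_i+2\delta}(D-A)(r,t],\qquad I=\bigcup_i[a_i+\delta,a_i+2\delta].
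\]
The $\Theta_i$ are i.i.d. The process $X$ rises only at ticks, and while positive it falls at each new arrival. So if $X$ vanishes in $[a_i,a_i+\delta]$, then $X\le\Theta_i$ on $[a_i+\delta,a_i+2\delta]$. The event in the lemma therefore implies
\[
\sum_i\Theta_i\ge k\Delta/4\qquad\text{or}\qquad\int_IX\le|I|\Delta/4 .
\]

For the first alternative, note that $\Theta_i\le2\delta\Delta+2m_i$, where $m_i=\sup_{t\in[a_i,a_i+2\delta]}|(\tilde D-\tilde A)(a_i,t]|$. Doob's inequality gives $\|m_i\|_{L^2}\le4\sqrt{\delta s}$ and $\E e^{m_i/\sqrt s}\le K$. From $e^y\le1+ye^y$ and Cauchy--Schwarz, $\E e^{m_i/(2\sqrt s)}\le1+K\sqrt\delta$. Chernoff's bound with parameter $1/(4\sqrt s)$ yields
\[
\PP\Big(\sum_i\Theta_i\ge k\Delta/4\Big)\le\exp\big(k(\gamma\delta/2+K\sqrt\delta-\gamma/16)\big)\le e^{-k\gamma/32}
\]
once $\delta$ is small in terms of $\gamma_0$.

For the second alternative, use Lemma~\ref{l:exp} with $\eps=\Delta/(8s)$. Then $\lambda(1+\eps)/(1-\eps)\le s-\Delta/2$, and Markov's inequality gives
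\[
\PP\Big(\int_IC\ge|I|(s-\Delta/4)\Big)\le e^{-\theta|I|\Delta/4}\le e^{-k\delta\gamma^2/40}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Lemma \ref{l:path}.}
Cover $[0,V]$ by $\lceil V/\delta\rceil$ intervals of length $\delta$, with $\delta$ as in Lemma~\ref{l:win}. If the path exists, then $m=\lceil n/\lceil V/\delta\rceil\rceil$ consecutive $v_i$ lie in one of these intervals. There are at most $n\lceil V/\delta\rceil$ choices of the interval and the first index. For each choice, $X$ vanishes in each of $m$ windows of length $\delta$, whose successive spacings are i.i.d.\ with law $G$.

Choose $b$ with $eq^b\le\frac12$, so that $\PP(S_b<1)\le\frac12$. Divide the spacings into $\lfloor(m-1)/b\rfloor$ groups of $b$ consecutive ones. By Hoeffding's inequality, with probability at least $1-Ke^{-cm}$, at least a quarter of the groups have sum at least one. The windows that end these groups are at mutual distance at least one. Apply Lemma~\ref{l:win} conditionally on $(U_i)$. Each choice then has probability at most $Ke^{-cm}$, and a union bound finishes the proof.\qed

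\medskip
\noindent{\bf Proof of Lemma \ref{l:noise}.}
By (M), the system with finite $H$ has rejection and retrial intensities at most $\Omega$. It suffices to prove the bound for this system, since $M_R$ converges locally uniformly as $H\to\infty$ and Fatou's lemma applies. We use the decomposition of empirical processes from \cite{KP}.

For a rejection at epoch $r$, let $U_r$ be the delay that follows it. Put $\bar G(y)=G([y,\infty))$ and
\[
m_r(x)=\one\{U_r\le x\}-\int_{(0,x]}\one\{U_r\ge y\}\,\frac{G(dy)}{\bar G(y)} ,
\]
with $m_r(x)=0$ for $x\le0$. Then
\begin{equation}\label{kp}
M_R(a,t]=\sum_r\big(m_r(t-r)-m_r(a-r)\big)+\int\sum_{a-y<r\le t-y}\big(\one\{U_r\ge y\}-\bar G(y)\big)\frac{G(dy)}{\bar G(y)} .
\end{equation}

The first sum is a martingale in $t$ for the filtration in which a delay is revealed when it expires. Its terms are orthogonal, since each is centered given everything determined before $U_r$ is drawn. The term for $r$ has conditional variance at most $G((a-r,t-r])$. So the sum has variance at most $\Omega(t-a)$. By Doob's inequality, its supremum over $[a,a+1]$ has $L^2$ norm at most $2\sqrt\Omega$.

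For fixed $y$, the inner sum in the second term is a martingale in $t$ for the filtration in which $U_r$ is revealed at time $r$. Its supremum has $L^2$ norm at most $2(\Omega\bar G(y))^{1/2}$. Since $\int\bar G(y)^{-1/2}G(dy)\le2$, Minkowski's inequality bounds the contribution of the second term in \eqref{kp} by $4\sqrt\Omega$.\qed

\section{Proofs of Lemmas \ref{l:up} and \ref{l:low}}\label{a:B}

\noindent{\bf Proof of Lemma \ref{l:up}.}
We use the following case of Talagrand's ellipsoid theorem \cite{Tal}, \cite[Chapter 4]{Tal2}.

\smallskip
\emph{The set $\{z\in\ell^2:\sum_ii^2z_i^2\le1\}$ has successively finer partitions $\mathcal A_0,\mathcal A_1,\dots$, with $|\mathcal A_0|=1$ and $|\mathcal A_j|\le2^{2^j}$, such that the diameter $d_j(z)$ of the cell of $\mathcal A_j$ containing $z$ satisfies $\sum_j(2^jd_j(z))^2\le K$ for all $z$.}
\smallskip

Call $v=(v_1,\dots,v_N)$ a \emph{path} if $0\le v_1\le\dots\le v_N\le V$, and put $|v-v'|=\sum_n|v_n-v_n'|$. With $M=\tilde A-M_D$,
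\[
Z(v):=\sum_nx(t_n-v_n)=\int f_v\,dM,\qquad f_v(t)=\sum_n\kappa(t_n-v_n-t).
\]
The spacing condition gives $0\le f_v\le3$. Also $\|f_v\|_1=N$ and $\|f_v-f_{v'}\|_1\le2|v-v'|$.

The martingale $M$ has jumps of size one and predictable variation rate at most $2s$. By Bernstein's inequality for martingales, for deterministic $f$ and $y>0$,
\begin{equation}\label{bern}
\PP\Big(\Big|\int f\,dM\Big|>K\big(\sqrt{s\|f\|_1\|f\|_\infty y}+\|f\|_\infty y\big)\Big)\le2e^{-y}.
\end{equation}
The same bound holds for $\tilde A+\tilde D$.

\emph{Step 1: coarse approximations.} Complete the graph of $y\mapsto v_{\lceil Ny\rceil}/V$ by vertical segments to a monotone curve from $(0,0)$ to $(1,1)$. For $r\in[0,2]$, let $\psi_v(r)$ be the abscissa of the point of this curve whose coordinates sum to $r$. Computing the area between two curves in two ways gives
\[
|v-v'|=NV\|\psi_v-\psi_{v'}\|_1\le KNV\|\psi_v-\psi_{v'}\|_2 .
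\]
The function $\psi_v(r)-r/2$ is $1$-Lipschitz and vanishes at $0$ and $2$. So its sine coefficients lie in a fixed multiple of the ellipsoid above.

The ellipsoid theorem thus partitions the set of paths. Fix one path in each nonempty cell, and let $\pi_jv$ be the chosen path in the level-$j$ cell of $v$. Then $\pi_j$ takes at most $2^{2^j}$ values, and
\begin{equation}\label{ell}
|v-\pi_jv|\le KNVd_j(v),\qquad\sum_j(2^jd_j(v))^2\le K .
\end{equation}

\emph{Step 2: fine approximations.} For $j\ge0$, cut $\{1,\dots,N\}$ into $b=\min(N,2^j)$ consecutive blocks of size at most $\lceil N2^{-j}\rceil$. On each block, let $v^{-,j}$ be the minimum of $v$ rounded down to the grid $V2^{-j}\mathbb Z$, and let $v^{+,j}$ be the maximum rounded up. These are paths with
\[
v^{-,j}\le v\le v^{+,j},\qquad|v^{+,j}-v^{-,j}|\le4NV2^{-j}.
\]
Each takes at most $\binom{b+2^j}{b}$ values. The logarithm of this number is at most $K2^j$. If $2^j\ge N$, it is also at most $KN(1+\log(2^j/N))$.

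\emph{Step 3: chaining.} Let $J=\lceil\log_2\sqrt{sN}\rceil$ and $m=\min(J,\lceil\log_2N\rceil)$. Put $p_jv=\pi_jv$ for $j\le m$, and $p_jv=v^{-,j-1}$ for $m<j\le J+1$.

The pair $(p_{j-1}v,p_jv)$ takes at most $e^{H_j}$ values, where $H_j=K2^j$ for $j\le m+1$ and $H_j=KN(j-m)$ for $j>m+1$. The latter case occurs only if $2^m\ge N$. By \eqref{bern} and a union bound, there is a random variable $\Xi$ with $\|\Xi\|_{L^4}\le K$ such that, for all $v$ and $1\le j\le J+1$,
\[
|Z(p_jv)-Z(p_{j-1}v)|\le\Xi\Big(\sqrt{s\,|p_jv-p_{j-1}v|\,H_j}+H_j\Big).
\]
We sum the right side in three parts.
\begin{itemize}
\item By \eqref{ell} and H\"older's inequality, the square roots with $j\le m$ sum to at most
\[
K\sqrt{sNV}\sum_{j<m}(2^jd_j(v))^{1/2}\le K\sqrt{sNV}\,m^{3/4}.
\]
\item For $j>m$ we have $|p_jv-p_{j-1}v|\le KNV2^{-j}$ and $H_j\le K2^m(j-m)$. These square roots sum to at most $K\sqrt{sNV}$.
\item Finally, $\sum_jH_j\le K2^J\le K\sqrt{sN}$.
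\end{itemize}
The starting term $Z(p_0v)$ does not depend on $v$. By \eqref{bern}, its $L^4$ norm is at most $K\sqrt{sN}$.

\emph{Step 4: the remainder.} Write $v^\pm=v^{\pm,J}$, so that $p_{J+1}v=v^-$. Then $|f_v-f_{v^-}|\le F$, where
\[
F(t)=\sum_n\Big(\one\{t_n-v_n^+<t\le t_n-v_n^-\}+\min(1,v_n^+-v_n^-)\,\kappa(t_n-v_n^+-t)\Big).
\]
We have $\|F\|_\infty\le KV$ and $\|F\|_1\le8NV2^{-J}$, and $F$ takes at most $\exp(K2^J)$ values. The total variation measure of $M$ is at most $A+D+2s\,dt$. Hence
\[
|Z(v)-Z(v^-)|\le4s\|F\|_1+\Big|\int F\,d(\tilde A+\tilde D)\Big| .
\]
By \eqref{bern} and a union bound, the supremum over $v$ has $L^4$ norm at most $KV\sqrt{sN}$. Steps 3 and 4 give the claimed bound for $\sup_v|Z(v)|$.

\emph{Step 5: shorter paths.} Extend a path of length $N'<N$ by setting $v_n=V$ for $n>N'$. This changes its sum by $\sum_{N'<n\le N}x(t_n-V)$. By \eqref{bern}, the maximum over $N'$ of the absolute change has $L^4$ norm at most $K\sqrt{sN\log(2N)}$. This proves the first assertion.

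For the second, fix $G$ and $\gamma$ and let $s\to\infty$. By \eqref{couple} and Lemma~\ref{l:noise}, $x/\sqrt s$ converges in distribution to $\xi$, locally uniformly. Now use Fatou's lemma.\qed

\medskip
\noindent{\bf Proof of Lemma \ref{l:low}.}
For a region $P\subset[0,1]\times[0,1)$, put
\[
\mathcal W(P)=\sum_{n\le N}\int\one\{(n/N,w)\in P\}\,e^{-w}\tilde A_n(dw).
\]
We construct a nondecreasing function $p$ for which $\E\mathcal W(\{(y,w):w\ge p(y)\})$ is large, and then set $v_n=p(n/N)$.

Let $m=\lfloor\frac14\log_2N\rfloor$ and $h=1/(16\sqrt m)$. For a dyadic interval $I$, let $\Lambda_I$ be the tent function on $I$ with slopes $\pm2h$. Let $\Lambda_I'\le\Lambda_I$ be the sum of the tent functions on the two halves of $I$.

\emph{Construction.} Start with $p_0(y)=\frac14+\frac y2$, and declare $[0,1]$ active with sign $+1$. At level $j<m$, consider an active interval $I$ of length $2^{-j}$ and sign $\sigma$. In the coordinate $z=\sigma(w-p_j(y))$, $y\in I$, it carries a triangle and a test region,
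\[
T_I=\{0\le z\le\Lambda_I\},\qquad P_I=\{\Lambda_I'<z<\Lambda_I-\Lambda_I'\}\subset T_I .
\]
There are two options.
\begin{itemize}
\item[(a)] Put $p_{j+1}=p_j$ on $I$, and give both halves the sign $\sigma$. Their triangles form the set $\{0\le z\le\Lambda_I'\}$.
\item[(b)] Put $p_{j+1}=p_j+\sigma\Lambda_I$ on $I$, and give both halves the sign $-\sigma$. Their triangles form the set $\{\Lambda_I-\Lambda_I'\le z\le\Lambda_I\}$.
\end{itemize}
Both sets lie in $T_I$ and avoid $P_I$, and they lie on opposite sides of $P_I$. Choose the option that puts $P_I$ above the new triangles if $\mathcal W(P_I)>0$, and the other option otherwise.

A half of $I$ is active if the slope of $p_{j+1}$ on it lies in $[\frac14,\frac34]$. On inactive intervals the function is never changed again. Let $p=p_m$. All its slopes lie in $[0,1]$, so it is nondecreasing, from $\frac14$ to $\frac34$.

\emph{Most intervals stay active.} Fix the Poisson processes and choose $y$ uniformly in $[0,1]$. The slope of $p_j$ at $y$ is a martingale in $j$, starting at $\frac12$, with increments at most $2h$ in absolute value. By Doob's inequality it leaves $[\frac14,\frac34]$ with probability at most $64h^2m=\frac14$. So at least $\frac34\,2^j$ intervals are active at each level $j<m$.

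\emph{The gain.} The triangles are nested. Hence the test regions are pairwise disjoint, and each lies entirely above or entirely below the graph of $p$, as chosen.

Each test region is determined by the values of $\mathcal W$ on earlier ones. Given these values, $\mathcal W(P_I)$ is therefore a compensated Poisson integral. Likewise, given all tested values, the untested part of $\{w\ge p(y)\}$ contributes mean zero. Thus
\[
\E\mathcal W(\{w\ge p(y)\})=\E\sum_{I\text{ active}}\mathcal W(P_I)^+ ,
\]
where the sum runs over the levels $j<m$.

Within distance $|I|/12$ of the center of $I$, the vertical sections of $P_I$ have length at least $h|I|/2$. For large $N$, at least $N|I|/12$ of the abscissae $n/N$ lie in this range. So the mean number $\mu$ of Poisson points in $P_I$ satisfies
\[
\mu\ge\lambda Nh|I|^2/24\ge1 .
\]
The conditional second moment of $\mathcal W(P_I)$ is at least $e^{-2}\mu$, and the fourth is at most $3\mu^2+\mu$. By H\"older's inequality, the conditional mean of $\mathcal W(P_I)^+$ is at least $c\sqrt\mu\ge c|I|\sqrt{\lambda Nh}$.

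Each of the $m$ levels thus contributes at least $c\sqrt{\lambda Nh}$. The total is at least $c\sqrt{\lambda N}\,m^{3/4}$, which proves the lemma.\qed

\end{document}
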